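\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ah}{\mathcal{A}_{\mathrm{hom}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\title{Renormalized solutions and stochastic homogenization\\ for monotone elliptic equations without growth conditions}
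\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle\sloppy

\begin{abstract}
We prove existence, renormalization and uniqueness of entropy solutions to the Dirichlet problem for
\[
\lambda u-\dv\sigma=f\in L^1(\Omega),\qquad (\nabla u,\sigma)\in\cA(x),
\]
where $\cA(x)$ is a maximal monotone graph; for uniqueness we need $\lambda>0$ or strict monotonicity. The graph need not have a potential, and no $N$-function is assumed to control it. We ask only for superlinearity of $\sigma\cdot\xi$ on the graph and for one balance inequality between averages. This inequality holds for all $x$-independent graphs, for log-H\"older Musielak--Orlicz growth, for Muckenhoupt weights, for skew-symmetric parts in BMO, and for sums of such operators. We then prove almost sure homogenization in stationary ergodic media under first moment bounds alone, with no control on the constants in the balance inequality. Doubling of variables takes the place of density of smooth functions.
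\end{abstract}

\section{Introduction}

Nonlinear elliptic equations with integrable data are usually solved in a function space matched to the operator. Gwiazda, Skrzypczak and Zatorska-Goldstein~\cite{GSZ} sought the weakest growth restrictions under which renormalized solutions exist. They removed all doubling conditions from the $N$-function that generates the space. We show that the $N$-function, and with it the space, can be removed as well. The resulting theory is strong enough to homogenize non-variational equations in random media under first moment assumptions.

Throughout, $\Omega\subset\rn$ is a bounded Lipschitz domain, $\lambda\ge0$ and $f\in L^1(\Omega)$. The problem is
\begin{equation}\label{P}
\lambda u-\dv\sigma=f\quad\text{and}\quad(\nabla u,\sigma)\in\cA(x)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
The basic case is $\sigma=A(x,\nabla u)$ with a monotone Carath\'eodory function $A$. We work with graphs because they arise in homogenization. The assumptions on the \emph{law} $\cA$ are these.
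\begin{itemize}
\item[(A1)] For a.e.\ $x$ the set $\cA(x)\subset\rn\times\rn$ is maximal monotone and contains $(0,0)$. Its resolvent $J(x,z)$, the unique $\xi$ with $(\xi,z-\xi)\in\cA(x)$, is measurable in $x$.
\item[(A2)] For every $R>0$ there is $h_R\in L^1(\Omega)$ such that
\[
\sigma\cdot\xi\ge R(|\xi|+|\sigma|)-h_R(x)\qquad\text{for all }(\xi,\sigma)\in\cA(x).
\]
\end{itemize}
No rate of growth is prescribed in (A2), from above or from below.

The dependence on $x$ is restricted by a condition on $\cA$ itself. Let $B\subset\rn$ be a ball of radius $r$, and let $\av{\cdot}$ denote the mean over $B$. A \emph{selection} on $B$ is a measurable map $(\xi,\sigma)$ that belongs to $\cA(x)$ a.e.\ in $B\cap\Omega$, vanishes in $B\setminus\Omega$, and has $\sigma\cdot\xi\in L^1(B)$. It is \emph{normalized} if $\int_B\sigma\cdot\xi\,dx\le1$ and $|\av\xi|\le1/r$.
\begin{itemize}
\item[(B)] There are $C_0,r_0>0$ such that any two normalized selections on a ball of radius $r\le r_0$ satisfy
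\[
\av{\sigma_1}\cdot\av{\xi_2}+\av{\sigma_2}\cdot\av{\xi_1}\le C_0\big(1+\av{\sigma_1\cdot\xi_1}+\av{\sigma_2\cdot\xi_2}\big).
\]
\end{itemize}

Put $T_k(t)=\max\{-k,\min\{t,k\}\}$. A function $\psi\in C^1(\rn\times\R)$ is \emph{admissible} if $\psi(x,0)=0$ for $x\in\partial\Omega$ and $\nabla_{x,t}\psi=0$ for large $|t|$. A pair $(u,\sigma)$ of measurable, a.e.\ finite functions is an \emph{entropy solution} to \eqref{P} if it has the following two properties.
\begin{itemize}
\item[(R1)] $\lambda u\in L^1(\Omega)$ and $(\nabla u,\sigma)\in\cA(x)$ a.e. For every $k>0$ we have $T_k(u)\in W^{1,1}_0(\Omega)$ and $\sigma\cdot\nabla T_k(u)\in L^1(\Omega)$.
\item[(E)] For every admissible $\psi$ with $\partial_t\psi\ge0$ on $\overline\Omega\times\R$,
\[
\int_\Omega\sigma\cdot\nabla[\psi(x,u)]\,dx\le\int_\Omega(f-\lambda u)\psi(x,u)\,dx .
\]
\end{itemize}
This is the notion of \cite{B6}, with general monotone test functions in place of $T_k(t-\vp(x))$. The pair is a \emph{renormalized solution} if it satisfies (R1) and
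\begin{itemize}
\item[(R2)] $\int_\Omega\sigma\cdot\nabla(h(u)\vp)\,dx=\int_\Omega(f-\lambda u)h(u)\vp\,dx$ for all $h\in C^1_c(\R)$ and $\vp\in C_c^\infty(\Omega)$;
\item[(R3)] $\int_{\{l<|u|<l+1\}}\sigma\cdot\nabla u\,dx\to0$ as $l\to\infty$.
\end{itemize}
A graph is \emph{strictly monotone} if on it $(\sigma_1-\sigma_2)\cdot(\xi_1-\xi_2)=0$ implies $\xi_1=\xi_2$. Its \emph{inverse is strictly monotone} if the same equality implies $\sigma_1=\sigma_2$.

\begin{theo}\label{T1}
Let $\cA$ satisfy (A1), (A2) and (B), and let $\lambda\ge0$.
\begin{itemize}
\item[i)] Problem \eqref{P} has an entropy solution for every $f\in L^1(\Omega)$.
\item[ii)] Every entropy solution is a renormalized solution.
\item[iii)] Entropy solutions with data $f_1,f_2$ satisfy, for every $k>0$,
\[
\int_{\{0<u_1-u_2<k\}}(\sigma_1-\sigma_2)\cdot(\nabla u_1-\nabla u_2)\,dx\le\int_\Omega\big(f_1-f_2-\lambda(u_1-u_2)\big)T_k\big((u_1-u_2)^+\big)dx .
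\]
Hence $\lambda\|(u_1-u_2)^+\|_{L^1}\le\|(f_1-f_2)^+\|_{L^1}$. The function $u$ is unique if $\lambda>0$ or if $\cA(x)$ is strictly monotone for a.e.\ $x$.
\end{itemize}
\end{theo}

For the second result, let $(\Sigma,\mathcal F,\mathbb P)$ be a complete probability space with a jointly measurable, measure preserving, ergodic action $(\Theta_y)_{y\in\rn}$. We say that $(u_n,\sigma_n)$ \emph{converges} to $(u,\sigma)$ if
\begin{equation}\label{conv}
u_n\to u\ \text{ a.e.},\qquad\alpha(u_n)(\nabla u_n,\sigma_n)\wto\alpha(u)(\nabla u,\sigma)\ \text{ in }L^1\ \text{ for all }\alpha\in C_c(\R).
\end{equation}

\begin{theo}\label{T2}
Let the graphs $\cA(\omega)$, $\omega\in\Sigma$, satisfy (A1) and (A2) with $\Sigma$ in place of $\Omega$, so that $\EE h_R<\infty$ for all $R$. Suppose that almost surely $y\mapsto\cA(\Theta_y\omega)$ satisfies (B) in every bounded domain, with constants depending arbitrarily on $\omega$ and on the domain. Then there is a maximal monotone graph $\Ah$, independent of $x$ and $\omega$ and satisfying (A1) and (A2), for which the following holds almost surely.

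Let $\lambda\ge0$, $\ve_n\to0$ and $f_n\wto f$ in $L^1(\Omega)$. Let $(u_n,\sigma_n)$ be entropy solutions for the laws $\cA(\Theta_{x/\ve_n}\omega)$ and the data $f_n$. Then a subsequence converges to an entropy solution $(u,\sigma)$ for $\Ah$ and $f$. If $\lambda>0$, the whole sequence $u_n$ converges to $u$ in $L^1(\Omega)$.

Moreover, if $\cA(\omega)$ is almost surely strictly monotone, so is $\Ah$, and the whole sequence $u_n$ converges in measure also for $\lambda=0$. If the inverse of $\cA(\omega)$ is almost surely strictly monotone, so is the inverse of $\Ah$; in particular $\Ah$ is then single-valued.
\end{theo}

\begin{ex}\label{Ex}
Conditions (A1), (A2) and (B) hold for the following monotone Carath\'eodory functions $A$ with $A(x,0)=0$. This is checked in Section~\ref{S2}.
\begin{itemize}
\item[a)] \emph{Musielak--Orlicz growth.} There is an $N$-function $M$, with $M(\cdot,\xi)\in L^1(\Omega)$ for all $\xi$, such that
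\begin{gather}
A(x,\xi)\cdot\xi\ge c_A\big(M(x,\xi)+M^*(x,A(x,\xi))\big),\label{MO}\\
M(x,\xi)\le C\big(1+M_B^{**}(\xi)\big)\qquad\text{for }x\in B\cap\Omega,\ |\xi|\le1/r.\label{M}
\end{gather}
Here $B$ is any ball of small radius $r$, and $M_B^{**}$ is the convex envelope of $\inf_{y\in B\cap\Omega}M(y,\cdot)$. Condition (M) of \cite{GSZ}, taken with $\delta=2r$, implies \eqref{M}. Log-H\"older exponents are covered, and so is $|\xi|^p+a(x)|\xi|^q$ with $0\le a\in C^{0,\alpha}$ and $1<p\le q\le p+\alpha$.
\item[b)] \emph{No dependence on $x$.} $A=A(\xi)$ and $A(\xi)\cdot\xi/|\xi|\to\infty$ as $|\xi|\to\infty$. In fact (B) holds for every $x$-independent law.
\item[c)] \emph{Muckenhoupt weights.} $A\cdot\xi\ge c\,b(x)|\xi|^p$ and $|A|\le Cb(x)|\xi|^{p-1}$, with $p>1$ and $b\in A_p$.
\item[d)] \emph{Unbounded skew-symmetric parts.} $A=\xi+H(x)\xi$ with $H=-H^T\in\mathrm{BMO}(\rn)$.
\item[e)] Any finite sum of the above.
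\end{itemize}
\end{ex}

\begin{rem}
By the Fenchel--Young inequality, \eqref{MO} forces $c_A|A(x,\xi)\cdot\eta|\le A(x,\xi)\cdot\xi+A(x,\eta)\cdot\eta$. So no $N$-function fits d) when $H$ is unbounded. None fits the planar field
\[
A(\xi)=\xi+\log(1+|\xi|^2)\,\xi^\perp
\]
either. This field belongs to b), because $DA(\xi)v\cdot v\ge|v|^2/(1+|\xi|^2)$.
\end{rem}

\begin{rem}
Under the hypotheses of \cite{GSZ}, the approximation theorem \cite[Theorem~2.2]{GSZ} extends (R2) to bounded $\vp\in W_0^{1,1}(\Omega)$ with $\nabla\vp\in L_M$. Conversely, such a renormalized solution can be tested with $\vp=\psi(x,u)$, so it satisfies (E). In that setting the two notions coincide, and Theorem~\ref{T1} recovers the existence of renormalized solutions proved there.
\end{rem}

\begin{rem}
Condition (A2) says that the Fitzpatrick function~\cite{Fi}, $\sup_{(\xi,\sigma)\in\cA}(\tau\cdot\xi+\sigma\cdot\eta-\sigma\cdot\xi)$, is integrable for each $(\eta,\tau)$. For $\cA(\omega)=\partial W(\omega,\cdot)$ with $W\ge0=W(\omega,0)$, it holds if $\EE W(\cdot,\eta)$ and $\EE W^*(\cdot,\tau)$ are finite for all $\eta,\tau$. For $\sigma=b(\omega)\xi$ it means $\EE(b+b^{-1})<\infty$. This cannot be weakened, since a laminate has the effective coefficients $\EE b$ and $(\EE b^{-1})^{-1}$.
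\end{rem}

\subsubsection*{State of the art}

For power growth, renormalized and entropy solutions go back to \cite{BGDM,B6}. Monotone problems in nonreflexive Orlicz spaces were treated by Gossez~\cite{Go}. Renormalized solutions in anisotropic Musielak--Orlicz spaces were constructed in \cite{GWWZ} when $M^*$ is doubling, and in \cite{GSZ} under log-H\"older continuity. Denkowska, Gwiazda and Kalita~\cite{DGK} extended both results to graphs and proved uniqueness. The condition for density of smooth functions was weakened in \cite{BC}; see also the monograph \cite{book}. All the existence results in this line tie the operator to an $N$-function, as in \eqref{MO}. Linear equations with unbounded skew-symmetric parts form a separate theory, see \cite{Zh04}.

Compactness and homogenization for monotone operators of power growth are classical \cite{MT,CDD,FMT}. Periodic homogenization is known for variable exponents \cite{ZP,PC} and under \eqref{MO} \cite{BGKS1,BGKS2}. For linear equations with unbounded coefficients see \cite{BCD,Lau} and the references there. The work closest to Theorem~\ref{T2} is that of Ruf and Sch\"affner~\cite{RS}. They homogenize convex functionals under first moments of $W$ and $W^*$. They also treat the Euler--Lagrange equations and show that the effective law is single-valued, provided $W(\omega,\xi)$ is comparable to $W(\omega,-\xi)$. Theorem~\ref{T2} needs neither a potential nor such a symmetry, and it allows $L^1$ data. To our knowledge it is the first homogenization theorem for nonlinear non-variational equations in general ergodic media under first moments only. Because it assumes (B), it does not cover the media with a Lavrentiev gap that \cite{ZP,RS} allow. We do not treat systems or linear growth.

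\subsubsection*{The balance condition}

Some condition on the dependence on $x$ is necessary for uniqueness. Suppose smooth functions are not dense in a variable exponent Sobolev space \cite{Zh95}. The minimizer of the energy over the whole space and the minimizer over the closure of $C_c^\infty(\Omega)$ are then both entropy solutions, and they can differ.

Condition (B) is phrased through averages, like the Muckenhoupt conditions for generalized Orlicz spaces in \cite{ADKO,ABD}. The difference is that only the \emph{sum} of the two mixed products is estimated, and only from above. Monotonicity gives exactly this when the law does not depend on $x$, and a constant skew-symmetric part cancels in the sum. The individual products are not controlled. We can therefore never use one solution as a test function in the equation for another.

\subsubsection*{Our approach}

We test two equations at once, by Kruzhkov's doubling of variables \cite{Kr} (see \cite{CW} for its use with Leray--Lions operators). The mixed terms then appear in just the combination bounded by (B), and Fatou's lemma replaces convergence. This use of a one-sided bound is in the spirit of \cite{BB}. As in kinetic formulations \cite{LPT}, the loss in (E) is recorded by a measure on $\overline\Omega\times\R$. Comparing a solution with itself shows that this measure lives on $\partial\Omega\times\R$. At the boundary we adapt an idea of Carrillo~\cite{Ca}: the test function is split into two parts, which are mollified with opposite shifts.

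The inequality obtained in this way does not contain the constants of (B). By blow-up it yields a div--curl inequality for fields that converge only weakly in $L^1$. The effective law is identified through a subadditive quantity of the kind used in \cite{AM,AKM}, without correctors. We know nothing about the growth of $\Ah$ beyond (A2), so Theorem~\ref{T1} is needed to see that the effective problem is well posed.

\section{Preliminaries}\label{S2}

Facts on monotone graphs are collected in Appendix~A and classical theorems in Appendix~B.

\subsubsection*{Classes of functions}

Let $U\subset\Omega$ be a bounded Lipschitz domain. A \emph{pair} in $U$ consists of measurable, a.e.\ finite functions $u,\sigma$ such that for every $k$
\[
T_k(u)\in W^{1,1}(U),\qquad e:=\sigma\cdot\nabla u\ge0,\qquad(|\sigma|+e)\one_{\{|u|\le k\}}\in L^1(U).
\]
As usual, $\nabla u=\nabla T_k(u)$ on $\{|u|<k\}$. The pair \emph{obeys} $\cA$ if $(\nabla u,\sigma)\in\cA(x)$ a.e.

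\begin{defi}
Let $g\in L^1(U)$. A pair, together with a nonnegative Radon measure $\mu$ on $U\times\R$, is a \emph{local solution} with datum $g$ if
\begin{equation}\label{eq}
\int_U\sigma\cdot\nabla[\psi(x,u)]\,dx+\int\partial_t\psi\,d\mu=\int_Ug\,\psi(x,u)\,dx
\end{equation}
for all $\psi\in C_c^1(U\times\R)$. It is a \emph{Dirichlet solution} if $U=\Omega$, all $T_k(u)$ lie in $W_0^{1,1}(\Omega)$, $\mu$ is a Radon measure on $\overline\Omega\times\R$, and \eqref{eq} holds for all admissible $\psi$. In that case $u,\sigma,g$ are extended by zero to $\rn$. The \emph{energy measure} is $\cE=e\,m_u+\mu$, where $m_u$ is the image of Lebesgue measure on $U$ under $x\mapsto(x,u(x))$.
\end{defi}

\begin{lem}\label{L:mu}
A pair satisfying (R1) satisfies (E) if and only if, for some $\mu$, it is a Dirichlet solution with datum $f-\lambda u$.
\end{lem}
\begin{proof}
Clearly \eqref{eq} implies (E). Assume (E). Its right-hand side minus its left-hand side is linear in the admissible function $\psi$, and is nonnegative when $\partial_t\psi\ge0$. It is therefore a positive linear functional of $\partial_t\psi\in C_c(\overline\Omega\times\R)$. The subspace on which this functional is defined contains every function in $C_c(\R)$ of $t$ alone, so it is majorizing. The M.~Riesz extension theorem and the representation theorem give $\mu$.
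\end{proof}

\begin{defi}
Let $\cA_n$ satisfy (A1) and (A2), with $(h_R^n)_n$ uniformly integrable for each $R$. A sequence of local solutions obeying $\cA_n$ is \emph{tight} if the data $g_n$ are uniformly integrable and
\[
\sup_n\cE_n(U\times[-k,k])<\infty\ \text{ for all }k,\qquad\lim_{k\to\infty}\sup_n|\{|u_n|>k\}|=0 .
\]
For Dirichlet solutions we require the bound on $\overline\Omega\times[-k,k]$.
\end{defi}

\subsubsection*{Comments on the assumptions}

The thresholds in the definition of a normalized selection do not matter, and weights are allowed.

\begin{lem}\label{L:B}
Assume (A1), (A2) and (B). Let $L\ge1$, let $(\xi_i,\sigma_i)$ be selections on a ball of radius $r\le r_0$, and put $e_i=\sigma_i\cdot\xi_i$. If measurable weights satisfy $0\le a_i\le L$, $\int_Ba_ie_i\,dx\le L$ and $|\av{a_i\xi_i}|\le L/r$, then
\[
\av{a_1\sigma_1}\cdot\av{a_2\xi_2}+\av{a_2\sigma_2}\cdot\av{a_1\xi_1}\le C_0L^2\big(1+\av{e_1}+\av{e_2}\big).
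\]
In particular, (B) is preserved by dilations of $x$, with different constants.
\end{lem}
\begin{proof}
By Lyapunov's theorem there is $D_i\subset B$ such that $\one_{D_i}(\xi_i,\sigma_i,e_i)$ and $L^{-1}a_i(\xi_i,\sigma_i,e_i)$ have the same mean. Since $(0,0)\in\cA(x)$, the maps $\one_{D_i}(\xi_i,\sigma_i)$ are normalized selections. Apply (B) to them.
\end{proof}

We now check Example~\ref{Ex}, again with $e_i=\sigma_i\cdot\xi_i$.

a) Condition (A2) follows from the superlinearity of $M$ and from $R|\sigma|\le M^*(x,\sigma)+\sup_{|\eta|\le R}M(x,\eta)$. The supremum is integrable by convexity. By \eqref{M} and Jensen's inequality,
\[
\sigma_1(x)\cdot\av{\xi_2}\le M^*(x,\sigma_1(x))+C\big(1+M_B^{**}(\av{\xi_2})\big)\le C'\big(1+e_1(x)+\av{e_2}\big).
\]
Averaging in $x$ gives (B).

b) For any $x$-independent law, average $(\sigma_1(x)-\sigma_2(y))\cdot(\xi_1(x)-\xi_2(y))\ge0$ over $B\times B$. This is (B) with $C_0=1$. Monotonicity against the points $|\eta|=R$ gives $R|A(\xi)|\le A(\xi)\cdot\xi+C_R(1+|\xi|)$, and (A2) follows.

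c) H\"older's inequality gives $|\av{\sigma_1}|\le C\av b^{1/p}\av{e_1}^{1/p'}$ and $|\av{\xi_2}|\le C\av{b^{1-p'}}^{1/p'}\av{e_2}^{1/p}$, whence (B). One can take $h_R=C_R(b+b^{1-p'})$.

d) We have $|\av{\sigma_i}-\av H\av{\xi_i}|+|\av{\xi_i}|\le C\av{e_i}^{1/2}$, and the two terms containing $\av H$ cancel in (B). One can take $h_R=C_R(1+|H|^2)$.

e) The inequalities add up, because a normalized selection for a sum gives a normalized selection for each summand.

\subsubsection*{Main tools}

The three theorems below are proved in Appendix~C. For two pairs we write
\[
Q=(\sigma_1-\sigma_2)\cdot(\nabla u_1-\nabla u_2).
\]
A \emph{mixture} is a function $w(t,s)=\int\alpha_a(t)\beta_a(s)\,d\pi(a)$, where $\pi$ is a finite measure and the functions $\alpha_a,\beta_a$ are nonnegative, continuous, uniformly bounded, supported in one bounded interval, and measurable in $a$. A \emph{test couple} $\Psi=(\Psi_1,\Psi_2)$ consists of two $C^1$ functions of $(t,s)\in\R^2$ such that
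\[
\Psi_1=0\ \text{ for large }|t|,\qquad\Psi_2=0\ \text{ for large }|s|,\qquad\partial_s\Psi_1=\partial_t\Psi_2=-w\ \text{ with a mixture }w.
\]
Given two solutions and a smooth $\vp\ge0$, put
\begin{multline*}
I(\vp,\Psi)=\int_U\vp\big[wQ+e_1(\partial_t\Psi_1-w)+e_2(\partial_s\Psi_2-w)-g_1\Psi_1-g_2\Psi_2\big]dx\\
+\int_U\nabla\vp\cdot(\sigma_1\Psi_1+\sigma_2\Psi_2)\,dx,
\end{multline*}
with $w,\Psi$ evaluated at $(u_1(x),u_2(x))$. If both solutions obey the same law, then $wQ\ge0$. All other terms are integrable. For probability densities $\rho_1,\rho_2\in C_c^\infty(\rn)$ let $\rho_i^\delta=\delta^{-N}\rho_i(\cdot/\delta)$ and
\begin{gather*}
K_\delta(x,y)=\int\vp(z)\rho_1^\delta(x-z)\rho_2^\delta(y-z)\,dz,\\
\psi_1^\delta(x,t)=\int K_\delta(x,y)\Psi_1(t,u_2(y))\,dy,\qquad\psi_2^\delta(y,s)=\int K_\delta(x,y)\Psi_2(u_1(x),s)\,dx .
\end{gather*}
Both marginals of $K_\delta$ tend uniformly to $\vp$ as $\delta\to0$.

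\begin{theo}[Doubling inequality]\label{T:doub}
Let two solutions obey a law satisfying (A1), (A2) and (B). Suppose either that they are local solutions and $0\le\vp\in C_c^\infty(U)$, or that they are Dirichlet solutions, $0\le\vp\in C_c^\infty(\rn)$ and $\psi_1^\delta,\psi_2^\delta$ are admissible for small $\delta$. Then
\[
I(\vp,\Psi)+\limsup_{\delta\to0}\Big(\int\partial_t\psi_1^\delta\,d\mu_1+\int\partial_s\psi_2^\delta\,d\mu_2\Big)\le0 .
\]
\end{theo}

\begin{theo}[Compactness]\label{T:comp}
A tight sequence of local (or Dirichlet) solutions has a subsequence that converges in the sense of \eqref{conv} to a local (or Dirichlet) solution, with $g_n\wto g$ in $L^1$ and $\cE_n\to\cE$ vaguely. If $D\subset U$ is measurable, $q_n\wto q$ in $L^1(D)$ and $q_n\le e_n$ in $D$, then $q\le\sigma\cdot\nabla u$ a.e.\ in $D$.
\end{theo}

\begin{theo}[Div--curl inequality]\label{T:dc}
Consider two tight convergent sequences obeying the same laws $\cA_n$. Let each $\cA_n$ satisfy (B), with constants that may depend on $n$. If $q_n\wto q$ in $L^1(D)$ and $q_n\le Q_n$ in $D$, then the limits satisfy $q\le Q$ a.e.\ in $D$. In particular $Q\ge0$ a.e.
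\end{theo}

By Egorov's theorem, \eqref{conv} implies that $(\nabla u_n,\sigma_n)\wto(\nabla u,\sigma)$ in $L^1(D)$ for sets $D$ with arbitrarily small complement. We apply the last two theorems on such sets without further comment.

Test couples are built as follows. Fix an even $\theta\in C_c^\infty(-2,2)$, nonincreasing in $|t|$ and equal to $1$ on $[-1,1]$. Let $\theta_l(t)=\theta(t/l)$, and let $p_l$ be the probability measure $-\theta_l'(a)\,da$ on $(0,\infty)$. For bounded $F_1,F_2\in C^1(\R^2)$ with $\partial_sF_1=\partial_tF_2=-w_0$ put
\[
F_1^l(t,s)=\theta_l(t)\int F_1(t,T_a(s))\,dp_l(a),\qquad F_2^l(t,s)=\theta_l(s)\int F_2(T_a(t),s)\,dp_l(a).
\]
Then $F^l=F$ on $[-l,l]^2$ and $|F_i^l|\le\|F_i\|_\infty$. Since $p_l(\{a>|s|\})=\theta_l(s)$, we have $\partial_sF_1^l=\partial_tF_2^l=-\theta_l(t)\theta_l(s)w_0$. Moreover
\begin{equation}\label{cut}
\partial_tF_1\ge0\quad\Longrightarrow\quad\partial_tF_1^l\ge\theta_l(t)\theta_l(s)\partial_tF_1-\|F_1\|_\infty|\theta_l'(t)|,
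\end{equation}
and likewise for $\partial_sF_2^l$. Let $\cS$ be the class of functions $S$ with $S'=\kappa_1*\kappa_2$, where $0\le\kappa_i\in C_c^\infty(\R)$. For such $S$ we have $S'(t-s)=\int\kappa_1(t-a)\kappa_2(a-s)\,da$. Hence $F^l$ is a test couple whenever $w_0=\zeta(t)S'(t-s)$ with $S\in\cS$ and a continuous $\zeta\ge0$.

\section{The main proofs}

\begin{proof}[Proof of Theorem~\ref{T1}]
There are five steps. Condition (B) enters only in the last two.

\medskip
\textbf{Step 1. Regularized problem.} For $m\ge2$ let
\[
\cA^m(x)=\{(\xi+\sigma/m,\ \sigma+\xi/m):(\xi,\sigma)\in\cA(x)\}.
\]
By Lemma~\ref{L:reg}, this is the graph of a Lipschitz, strongly monotone Carath\'eodory function $A^m$, and it satisfies (A2) with $h_{2R}$ in place of $h_R$. So there is $u_m\in H_0^1(\Omega)$ with
\[
\lambda u_m-\dv\sigma_m=T_m(f),\qquad\sigma_m=A^m(x,\nabla u_m).
\]
For admissible $\psi$ we have $\psi(x,u_m)\in H_0^1(\Omega)$. Thus $(u_m,\sigma_m)$ is a Dirichlet solution with $\mu=0$.

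\medskip
\textbf{Step 2. A priori estimates.} Consider any Dirichlet solution with datum $f-\lambda u$ that obeys a law satisfying (A2). Test with $\psi=H(t)$, where $H(0)=0$ and $0\le H'\in C_c(\R)$:
\[
\int H'(t)\,d\cE+\lambda\int_\Omega uH(u)\,dx=\int_\Omega fH(u)\,dx .
\]
Put $\gamma(t)=\int_{\{|u|>|t|\}}|f|\,dx$, which tends to $0$ as $|t|\to\infty$. The right-hand side above is at most $\int H'\gamma\,dt$. This gives the first of the estimates
\begin{equation}\label{apr}
\cE(\overline\Omega\times[t_1,t_2])\le\int_{t_1}^{t_2}\gamma(t)\,dt,\qquad\lambda\int_{\{|u|>k\}}|u|\,dx\le\gamma(k).
\end{equation}
The second follows by letting $H$ tend to $\one_{\{|t|>k\}}\sign t$. In particular (R3) holds, and $\int|\theta_l'|\,d\cE\le2\gamma(l)\to0$. By the Poincar\'e inequality and (A2),
\[
|\{|u|\ge k\}|\le\frac Ck\int_\Omega|\nabla T_k(u)|\,dx\le\frac CR\Big(2\|f\|_{L^1}+\frac{\|h_R\|_{L^1}}k\Big)\qquad\text{for all }R,k>0 .
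\]
Consequently a sequence of such solutions is tight whenever $(f_n)$ and all $(h_R^n)$ are uniformly integrable. The functions $\lambda u_n$ are then uniformly integrable too, by \eqref{apr}. So $\lambda u_n\to\lambda u$ in $L^1$ along every convergent subsequence.

\medskip
\textbf{Step 3. Passing to the limit.}

\begin{prop}\label{P:id}
If a tight sequence of local solutions obeying $\cA^m$ converges as $m\to\infty$, then its limit obeys $\cA$.
\end{prop}
\begin{proof}
For $z\in\mathbb Q^N$ let $\eta=J(x,z)$ and $\tau=z-\eta$. These functions are bounded, so $(\eta_m,\tau_m)=(\eta+\tau/m,\tau+\eta/m)\in\cA^m(x)$ tends uniformly to $(\eta,\tau)$. By monotonicity,
\[
q_m:=\tau_m\cdot\nabla u_m+\sigma_m\cdot\eta_m-\tau_m\cdot\eta_m\le e_m .
\]
Theorem~\ref{T:comp} gives $(\sigma-\tau)\cdot(\nabla u-\eta)\ge0$ a.e. The points $(\eta,\tau)$ are dense in $\cA(x)$, which is maximal.
\end{proof}

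By Step~2, Theorem~\ref{T:comp}, Proposition~\ref{P:id} and Lemma~\ref{L:mu}, a subsequence of $(u_m,\sigma_m)$ converges to an entropy solution. This proves i).

\medskip
\textbf{Step 4. Renormalized solutions.} Let $(u,\sigma)$ be any entropy solution, with $\mu$ from Lemma~\ref{L:mu}. We already have (R3). Property (R2) follows from \eqref{eq} and the next proposition.

\begin{prop}\label{P:def}
$\mu(\Omega\times\R)=0$.
\end{prop}
\begin{proof}
Fix $0\le\vp\in C_c^\infty(\Omega)$ and take $\rho_1=\rho_2$, so that $K_\delta$ is symmetric. Define measures $\Pi_\delta$ on $\R\times[-\infty,\infty]$ by
\[
\int G\,d\Pi_\delta=\iint K_\delta(x,y)G(t,u(y))\,dy\,d\mu(x,t).
\]
Along a sequence $\delta\to0$ they converge vaguely to a measure $\Pi$. The second factor is compact, so the first marginal of $\Pi$ is the $t$-marginal of $\vp\mu$. By \eqref{apr} this marginal is at most $C\gamma(t)\,dt$. Call a function \emph{negligible} if its modulus is at most $Cl^{-1}\one_{\{l/2\le|t|\le2l\}}$. The integral of such a function against $\Pi$ tends to $0$ as $l\to\infty$.

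Let $w$ be a smooth symmetric mixture. Set $\Psi_1(t,s)=\int_s^tw(t,a)\,da$ and $\Psi_2(t,s)=\Psi_1(s,t)$. This is a test couple. On the diagonal $\Psi_1=\Psi_2=0$ and $\partial_t\Psi_1=\partial_s\Psi_2=w$. Hence $I(\vp,\Psi)=0$ when the solution is compared with itself. The function $\partial_t\Psi_1$ extends to an element of $C_c(\R\times[-\infty,\infty])$, and the two integrals in Theorem~\ref{T:doub} are equal. Therefore
\begin{equation}\label{Pi}
\int\partial_t\Psi_1\,d\Pi\le0 .
\end{equation}

First take $w=\theta_l(t)\theta_l(s)S'(t-s)$, where $S'=\kappa*\kappa$ and $0\le\kappa\in C_c^\infty(\R)$ is even. Then
\[
\Psi_1=\theta_l(t)\int_0^{t-s}\theta_l(t-a)S'(a)\,da,
\]
so $\partial_t\Psi_1-w$ is negligible for large $l$. Letting $l\to\infty$ in \eqref{Pi} gives $\int_{\R^2}S'(t-s)\,d\Pi=0$. As $\kappa$ is arbitrary, $\Pi$ is carried by $\{s=\pm\infty\}$.

Next let $\beta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-k]$ and to $0$ on $[k,\infty)$, with $\beta'<0$ in between. Let $\alpha\in C_c^\infty(1,2)$ be a probability density. For $l>k$ put $\alpha_l(t)=l^{-1}\alpha(t/l)$, $\beta_l=\beta\theta_l$ and
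\[
w(t,s)=\alpha_l(s)\beta_l(t)+\alpha_l(t)\beta_l(s).
\]
The support of $\beta_l$ lies to the left of that of $\alpha_l$. Thus
\[
\Psi_1(t,+\infty)=-\beta_l(t),\qquad\Psi_1(t,-\infty)=\alpha_l(t)\int\beta_l\,da,\qquad\int\beta_l\,da\le3l .
\]
It follows that $\partial_t\Psi_1(t,+\infty)-|\beta'(t)|$ and $\partial_t\Psi_1(t,-\infty)$ are negligible. Letting $l\to\infty$ in \eqref{Pi} gives $\Pi((-k,k)\times\{+\infty\})=0$. The mixture $w(-t,-s)$ gives the same at $-\infty$. So $\Pi=0$, and $\vp\mu=0$.
\end{proof}

\textbf{Step 5. Comparison and uniqueness.} Take two entropy solutions and put $g_i=f_i-\lambda u_i$. By Proposition~\ref{P:def}, the measures $\mu_i$ are carried by $\partial\Omega\times\R$. Let $S\in\cS$ vanish on $(-\infty,\ve]$ for some $\ve>0$, and put $F=(S(t-s),-S(t-s))$. We claim that
\begin{equation}\label{loc}
I(\vp,F^l)\le\|S\|_\infty\int\vp\,|\theta_l'|\,d(\mu_1+\mu_2)
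\end{equation}
for smooth $\vp\ge0$ supported in a small ball $V$ around any given point of $\overline\Omega$. If $V\subset\Omega$, this is Theorem~\ref{T:doub}.

Let $V$ be centred on $\partial\Omega$. Since $\Omega$ is Lipschitz, there are $v\in\rn$ and $c>0$ such that
\begin{equation}\label{cone}
x+\delta B(v,2c)\subset\Omega\qquad\text{for all }x\in\overline\Omega\cap V\text{ and all small }\delta>0 .
\end{equation}
Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[\ve,\infty)$. Put $Z(t,s)=\int_{-\infty}^t\zeta'(a)S(a-s)\,da$, and split $F=G+H$ with
\begin{align*}
G_1&=\zeta(t)S(t-s),&G_2&=-G_1+Z,\\
H_1&=(1-\zeta(t))S(t-s),&H_2&=-H_1-Z .
\end{align*}
Then $\partial_sG_1=\partial_tG_2=-\zeta(t)S'(t-s)$ and $\partial_sH_1=\partial_tH_2=-(1-\zeta(t))S'(t-s)$. So $G^l$ and $H^l$ are test couples. Furthermore,
\[
G(0,s)=0,\quad\partial_tG_1\ge0,\qquad H(t,0)=0,\quad\partial_sH_2\ge0,\qquad|G_1|,|H_2|\le\|S\|_\infty .
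\]
The two vanishing properties pass to $G^l$ and $H^l$.

For $G^l$, choose $\rho_1$ supported in $B(0,c)$ and $\rho_2$ in $B(v,c)$. Then $\psi_1^\delta(x,0)=0$ for all $x$. If $y\in\partial\Omega$ and $K_\delta(x,y)\ne0$, then $x\notin\overline\Omega$ by \eqref{cone}, so $u_1(x)=0$. Hence $\psi_2^\delta(y,\cdot)\equiv0$ for $y\in\partial\Omega$. Both functions are thus admissible, and $\int\partial_s\psi_2^\delta\,d\mu_2=0$. Theorem~\ref{T:doub} and \eqref{cut} give
\[
I(\vp,G^l)\le\|S\|_\infty\int\vp\,|\theta_l'|\,d\mu_1 .
\]
For $H^l$, exchange $\rho_1$ and $\rho_2$. Now $\psi_2^\delta(y,0)=0$ for all $y$, and $\psi_1^\delta(x,\cdot)\equiv0$ for $x\in\partial\Omega$. We get the same bound with $\mu_2$. The sum of the two bounds is \eqref{loc}.

Sum \eqref{loc} over a partition of unity on a neighbourhood of $\overline\Omega$. The terms with $\nabla\vp$ cancel. Using \eqref{cut} once more, we obtain
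\[
\int_\Omega\theta_l(u_1)\theta_l(u_2)S'(u_1-u_2)Q\,dx\le\int_\Omega(g_1F_1^l+g_2F_2^l)\,dx+\|S\|_\infty\int|\theta_l'|\,d(\cE_1+\cE_2).
\]
Let $l\to\infty$. By Step~2, Fatou's lemma and dominated convergence,
\[
\int_\Omega S'(u_1-u_2)Q\,dx\le\int_\Omega(g_1-g_2)S(u_1-u_2)\,dx .
\]
Letting $S'$ tend to $\one_{(0,k)}$ from below proves the inequality in iii). Dividing it by $k$ and letting $k\to0$ gives the contraction estimate, and so uniqueness for $\lambda>0$.

Finally, let $f_1=f_2$ and let the law be strictly monotone. Then $Q=0$ a.e.\ on $\{u_1\ne u_2\}$, and hence $\nabla u_1=\nabla u_2$ a.e.\ in $\Omega$. The function $W_l=T_1(T_l(u_1)-T_l(u_2))\in W_0^{1,1}(\Omega)$ therefore satisfies
\[
\int_\Omega|\nabla W_l|\,dx\le\sum_{i=1,2}\int_{\{l-1<|u_i|<l\}}|\nabla u_i|\,dx\le\sum_{i=1,2}\int_{\{l-1<|u_i|<l\}}(e_i+h_1)\,dx .
\]
The right-hand side tends to $0$ by (R3). The Poincar\'e inequality gives $T_1(u_1-u_2)=0$.
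\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We first construct a limit law along a subsequence, and then show that it is always the same graph.

\medskip
\textbf{Step 1. The limit law.} Let $\cA_n$ be laws in $\Omega$ that satisfy (A1), (A2) and (B), with $h_R^n\wto h_R$ in $L^1(\Omega)$ for all $R\in\N$. A \emph{limit pair} in $U\subset\Omega$ is the limit, along a subsequence, of a tight sequence obeying $\cA_n$.

\begin{prop}\label{P:H}
After passing to a subsequence, there are a law $\cA_0$ satisfying (A1) and (A2) and a countable family $\cP$ of limit pairs in $\Omega$, all attained along the whole subsequence, with the following properties.
\begin{itemize}
\item[a)] Every limit pair obeys $\cA_0$.
\item[b)] Let $a,b,c$ be measurable functions on $D\subset\Omega$. Suppose the inequality
\begin{equation}\label{aff}
\sigma\cdot\xi\ge a(x)\cdot\xi+b(x)\cdot\sigma+c(x)
\end{equation}
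holds a.e.\ in $D$ for all $(\xi,\sigma)=(\nabla u(x),\sigma(x))$ with $(u,\sigma)\in\cP$. Then for a.e.\ $x\in D$ it holds on all of $\cA_0(x)$.
\end{itemize}
\end{prop}
\begin{proof}
Apply Theorem~\ref{T:comp} to $q_n=a\cdot\nabla u_n+b\cdot\sigma_n-h_R^n$ with rational vectors $|a|,|b|\le R$. This shows that every limit pair satisfies
\begin{equation}\label{coer}
\sigma\cdot\nabla u\ge R(|\nabla u|+|\sigma|)-h_R .
\end{equation}
Choose a countable set $\mathcal L\subset C_c^\infty(\Omega)$ such that $\{\nabla\ell(x):\ell\in\mathcal L\}$ is dense in $\rn$ for each $x\in\Omega$. For $\ell\in\mathcal L$ and $\lambda\in\N$, solve \eqref{P} with the law $\cA_n$ and $f=\lambda\ell$. By \eqref{apr} the solutions are bounded by $\|\ell\|_\infty$. Along a diagonal subsequence all of them converge to Dirichlet solutions. These limits form $\cP$.

Fix $\ell$ and denote the limits by $(u^\lambda,\sigma^\lambda)$. Let $0\le\vp\in C_c^1(\rn)$ and $l>\|\ell\|_\infty$. The function
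\[
\psi=\theta_l(t)\vp(x)(t-\ell(x))+C(1-\theta_l(t))\sign t
\]
is admissible, and it is nondecreasing in $t$ if $C$ is large. Hence
\begin{equation}\label{lam}
\int_\Omega\vp\,\sigma^\lambda\cdot\nabla(u^\lambda-\ell)\,dx+\lambda\int_\Omega\vp\,(u^\lambda-\ell)^2dx\le-\int_\Omega(u^\lambda-\ell)\,\sigma^\lambda\cdot\nabla\vp\,dx .
\end{equation}
Take $\vp=1$ on $\Omega$ and use \eqref{coer} with $R\ge2\|\nabla\ell\|_\infty$. We find that $\int_\Omega\sigma^\lambda\cdot\nabla u^\lambda\,dx$ is bounded and that $u^\lambda\to\ell$ in $L^2$ as $\lambda\to\infty$. By \eqref{coer}, the fields $\nabla u^\lambda$ and $\sigma^\lambda$ are uniformly integrable. Along a sequence of $\lambda$ we thus have $\nabla u^\lambda\wto\nabla\ell$ and $\sigma^\lambda\wto\tau_\ell$ in $L^1$, for some $\tau_\ell$. The right-hand side of \eqref{lam} tends to $0$, so
\[
\limsup_{\lambda}\int_\Omega\vp\,\sigma^\lambda\cdot\nabla u^\lambda\,dx\le\int_\Omega\vp\,\tau_\ell\cdot\nabla\ell\,dx\qquad\text{for all such }\vp .
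\]
Now let $a,b,c$ be as in b), and let $D'\subset D$ be a set on which they are bounded. Then $\one_{D'}(a\cdot\nabla u^\lambda+b\cdot\sigma^\lambda+c)\le\sigma^\lambda\cdot\nabla u^\lambda$ in $\Omega$. Passing to the weak limit and exhausting $D$ gives
\begin{equation}\label{star}
\text{\eqref{aff} holds a.e.\ in $D$ for }(\xi,\sigma)=(\nabla\ell,\tau_\ell),\quad\ell\in\mathcal L .
\end{equation}

By Theorem~\ref{T:dc}, every limit pair is a.e.\ monotonically related to every member of $\cP$. Being monotonically related to a given measurable field is an inequality of the form \eqref{aff}. So by \eqref{star}, each $(\nabla\ell,\tau_\ell)$ is monotonically related to every limit pair, in particular to the members of $\cP$. A second use of \eqref{star} shows that $\Gamma(x)=\{(\nabla\ell(x),\tau_\ell(x)):\ell\in\mathcal L\}$ is monotone for a.e.\ $x$.

Let $\cA_0(x)$ be the set of points monotonically related to all of $\Gamma(x)$. It is maximal monotone by Lemma~\ref{L:ext}, and a) holds. It contains the origin, because $(0,0)$ is a limit pair. Its resolvent at $z$ is the only common point of the countably many closed balls $\{\xi:(z-\xi-\tau_\ell(x))\cdot(\xi-\nabla\ell(x))\ge0\}$, so it is measurable in $x$. The set defined by \eqref{aff} is closed, and it is convex in $\sigma$ for fixed $\xi$. Thus b) follows from \eqref{star} and Lemma~\ref{L:ext}. Finally, (A2) follows from b) and \eqref{coer}.
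\end{proof}

\textbf{Step 2. A subadditive quantity.} Let $A^m(\omega,\cdot)$ be the regularization of $\cA(\omega)$ from Lemma~\ref{L:reg}. For an open box $U\subset\rn$ and $\eta,\tau\in\rn$ put
\[
\nu_m(U)=\sup\Big\{\int_U(\sigma-\tau)\cdot(\eta-\nabla v)\,dy:\ v\in H^1(U),\ \sigma=A^m(\Theta_y\omega,\nabla v),\ \dv\sigma=0\Big\}
\]
and $\nu=\limsup_{m\to\infty}\nu_m$. The solution with given Dirichlet data depends continuously on the data. It depends measurably on $\omega$, being the limit of a contraction iteration. The supremum may thus be taken over countably many data, and $\nu$ is measurable in $\omega$.

The process $\nu$ is stationary. It is subadditive, because solutions can be restricted to smaller boxes. For the solution with boundary values $\eta\cdot y$ the integral vanishes. Together with (A2) this gives
\[
0\le\nu(U)\le\int_U\big(h_{2R}(\Theta_y\omega)+R^2\big)\,dy\qquad\text{if }|\eta|,|\tau|\le R .
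\]
By Theorem~\ref{T:AK}, almost surely, for all cubes $U$,
\begin{equation}\label{AK}
\lim_{\ve\to0}\frac{\nu(U/\ve)}{|U/\ve|}=\Lambda(\eta,\tau):=\lim_{k\to\infty}k^{-N}\EE\nu((0,k)^N)\ge0 .
\end{equation}
The function $\nu_m(U)/|U|+\tau\cdot\eta$ is a supremum of affine functions of $(\eta,\tau)$. Hence $\Lambda(\eta,\tau)+\tau\cdot\eta$ is convex and finite, and therefore continuous. Define
\[
\Ah=\{(\eta,\tau):\Lambda(\eta,\tau)=0\}.
\]
At the midpoint of two zeros, convexity gives $0\le\Lambda\le\frac14(\tau_1-\tau_2)\cdot(\eta_1-\eta_2)$. So $\Ah$ is monotone.

\medskip
\textbf{Step 3. Identification of the limit.} Fix $\omega$ for which (B) holds, \eqref{AK} holds for all rational $(\eta,\tau)$, and $h_R(\Theta_{x/\ve}\omega)\wto\EE h_R$ in $L^1(\Omega)$ for all $R\in\N$. These $\omega$ have full probability. Let $\ve_n\to0$ and $\cA_n(x)=\cA(\Theta_{x/\ve_n}\omega)$. By Lemma~\ref{L:B}, each $\cA_n$ satisfies (B). Pass to the subsequence given by Proposition~\ref{P:H}. We claim that $\cA_0(x)=\Ah$ for a.e.\ $x$.

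Fix a cube $U\subset\Omega$, rational $(\eta,\tau)$ and an integer $R\ge1$ with $|\eta|,|\tau|\le R$. For each $n$, rescale almost maximizers of $\nu_m(U/\ve_n)$. Along a sequence $m\to\infty$ this gives solutions $(v_{n,m},\sigma_{n,m})$ in $U$, with zero datum and $\mu=0$, which obey $\cA_n^m$ and satisfy
\[
\int_Uv_{n,m}\,dx=0,\qquad-1\le\int_U(\sigma_{n,m}-\tau)\cdot(\eta-\nabla v_{n,m})\,dx\longrightarrow\ve_n^N\nu(U/\ve_n).
\]
The lower bound and (A2) yield
\[
\int_U\sigma_{n,m}\cdot\nabla v_{n,m}\,dx\le2+2R^2|U|+\int_Uh_{4R}(\Theta_{x/\ve_n}\omega)\,dx\le C .
\]
So the fields $\nabla v_{n,m}$ and $\sigma_{n,m}$ are uniformly integrable without truncation, and $v_{n,m}$ is bounded in $W^{1,1}(U)$. Let $m\to\infty$. Theorem~\ref{T:comp} and Proposition~\ref{P:id} give a local solution $(v_n,\sigma_n)$ obeying $\cA_n$. Mass is lower semicontinuous under vague convergence, so $\cE_n(U\times\R)\le C$ and
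\[
\ve_n^N\nu(U/\ve_n)\le\int_U(\sigma_n\cdot\eta+\tau\cdot\nabla v_n-\tau\cdot\eta)\,dx-\cE_n(U\times\R).
\]
The new sequence is again tight, with uniformly integrable fields. Let $n\to\infty$ in the same way. We obtain a limit pair $(v,\sigma)$ with
\[
|U|\,\Lambda(\eta,\tau)\le\int_U(\sigma-\tau)\cdot(\eta-\nabla v)\,dx\le\int_U\Lambda_0(x,\eta,\tau)\,dx,
\]
where
\[
\Lambda_0(x,\eta,\tau)=\sup_{(\xi,\sigma)\in\cA_0(x)}(\sigma-\tau)\cdot(\eta-\xi).
\]
The second inequality is Proposition~\ref{P:H}~a). By (A1) and (A2), $\Lambda_0$ is integrable in $x$. It is continuous in $(\eta,\tau)$, since $\Lambda_0+\tau\cdot\eta$ is convex and finite. As $U$ is arbitrary, $\Lambda\le\Lambda_0(x,\cdot,\cdot)$ for a.e.\ $x$. But $\Lambda_0(x,\cdot,\cdot)$ vanishes on $\cA_0(x)$, so $\cA_0(x)\subset\Ah$. The first set is maximal monotone and the second is monotone, which proves the claim. In particular $\Ah$ satisfies (A1) and (A2).

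The solutions in the statement form a tight sequence, by Step~2 of the proof of Theorem~\ref{T1}. By Theorem~\ref{T:comp}, Proposition~\ref{P:H}~a) and Lemma~\ref{L:mu}, a subsequence converges to an entropy solution for $\Ah$ and $f$. The graph $\Ah$ does not depend on $x$, so it satisfies (B), and Theorem~\ref{T1} applies to it. If $\lambda>0$ or $\Ah$ is strictly monotone, the limit $u$ is therefore unique and the whole sequence converges in measure. For $\lambda>0$ it converges in $L^1$, by uniform integrability.

\medskip
\textbf{Step 4. Strict monotonicity.} For two points of a graph write $e_i=\sigma_i\cdot\xi_i$ and $Q=(\sigma_1-\sigma_2)\cdot(\xi_1-\xi_2)$. Let $\Delta$ stand for $\xi_1-\xi_2$ throughout, or for $\sigma_1-\sigma_2$ throughout. Assume that almost surely $Q=0$ implies $\Delta=0$ on $\cA(\omega)$. For $j\in\N$ and $C>0$ put
\[
k_{j,C}(\omega)=\sup_{\cA(\omega)\times\cA(\omega)}\big(|\Delta|-CQ-(e_1+e_2)/j\big).
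\]
Then $0\le k_{j,C}\le2h_j/j$. By (A2) with $R=2j$, the expression in brackets is positive only on a bounded set independent of $C$. By compactness and our assumption, $k_{j,C}\to0$ almost surely as $C\to\infty$. Choose $C_j$ so that $k_j=k_{j,C_j}$ has $\EE k_j\le1/j$. Fix $\omega$ as in Step~3 such that, in addition, $k_j(\Theta_{x/\ve}\omega)\wto\EE k_j$ for all $j$.

Take the sequences converging to two members of $\cP$, and a unit vector $v$. Then
\[
q_n:=\big(v\cdot\Delta_n-k_j(\Theta_{x/\ve_n}\omega)\big)^+\le C_jQ_n+e_{1,n}/j+e_{2,n}/j .
\]
Split $q_n$ into three nonnegative parts, each bounded by one term on the right. Outside a set of small measure $q_n$ is uniformly integrable, so the three parts converge weakly there along a subsequence. Theorems~\ref{T:comp} and~\ref{T:dc} show that any two members of $\cP$ satisfy a.e.
\[
v\cdot\Delta\le C_jQ+(1+e_1+e_2)/j .
\]
When one of the two points is frozen, this is an inequality of the form \eqref{aff} for the other. Applying Proposition~\ref{P:H}~b) twice, we see that it holds for any two points of $\Ah$. If $Q=0$, letting $j\to\infty$ gives $v\cdot\Delta\le0$ for all $v$, that is, $\Delta=0$.
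\end{proof}

\appendix
\refstepcounter{section}
\section*{Appendix A}

Two points $(\xi,\sigma)$ and $(\eta,\tau)$ are \emph{monotonically related} if $(\sigma-\tau)\cdot(\xi-\eta)\ge0$. By Minty's theorem~\cite{Mi}, a monotone set is maximal if and only if $\xi+\sigma$ takes every value on it. The resolvent is then $1$-Lipschitz. Both lemmas below are standard; compare \cite{FMT} for the first and \cite{Qi} for the second.

\begin{lem}\label{L:reg}
Assume (A1) and (A2), and let $m\ge2$. Then $\cA^m(x)$ is the graph of a Carath\'eodory function $A^m(x,\cdot)$ that vanishes at $0$ and is Lipschitz and strongly monotone, uniformly in $x$. It satisfies (A2) with $h_{2R}$ in place of $h_R$.
\end{lem}
\begin{proof}
Let $\xi^m=\xi+\sigma/m$ and $\sigma^m=\sigma+\xi/m$. Differences of two points satisfy
\[
\Delta\sigma^m\cdot\Delta\xi^m\ge\frac{|\Delta\xi|^2+|\Delta\sigma|^2}m\ge\frac{|\Delta\xi^m|^2+|\Delta\sigma^m|^2}{4m}.
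\]
Since $\xi^m+\sigma^m=(1+1/m)z$ for $z=\xi+\sigma$, the Carath\'eodory map $z\mapsto\xi^m$ is Lipschitz and strongly monotone. It is inverted by a contraction iteration, which preserves measurability in $x$. This gives $A^m$. Finally, $R(|\xi^m|+|\sigma^m|)\le2R(|\xi|+|\sigma|)\le\sigma\cdot\xi+h_{2R}\le\sigma^m\cdot\xi^m+h_{2R}$.
\end{proof}

\begin{lem}\label{L:ext}
Let $\Gamma\subset\rn\times\rn$ be monotone, with dense projection on the first factor. The set $\widehat\Gamma$ of points monotonically related to all of $\Gamma$ is maximal monotone. If $(\xi,\sigma)\in\widehat\Gamma$, then $\sigma$ lies in the closed convex hull of $\{\tau:(\xi,\tau)\in\overline\Gamma\}$.
\end{lem}
\begin{proof}
Any bounded set lies well inside a simplex with vertices in the projection of $\Gamma$. Monotonicity against the vertices shows that $\Gamma$ is locally bounded. Let $(\xi,\sigma)\in\widehat\Gamma$ and $v\in\rn$. Choose $(\eta_j,\tau_j)\in\Gamma$ with $j(\eta_j-\xi)\to v$. A limit point $\tau$ of $(\tau_j)$ satisfies $(\xi,\tau)\in\overline\Gamma$ and $\sigma\cdot v\le\tau\cdot v$. Separation proves the second assertion. A maximal monotone extension of $\Gamma$ is contained in $\widehat\Gamma$. It is closed and has convex values, so by the second assertion it equals $\widehat\Gamma$.
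\end{proof}

\refstepcounter{section}
\section*{Appendix B}

We use the theorems of Dunford--Pettis and Vitali, and the following classical facts.

\begin{lem}\label{L:prod}
If $q_n\wto q$ in $L^1(U)$, and $v_n\to v$ in measure with $\sup_n\|v_n\|_\infty<\infty$, then $q_nv_n\wto qv$ in $L^1(U)$.
\end{lem}

\begin{theo}[Lyapunov]
Let $Z\in L^1(B;\R^d)$ and let $a:B\to[0,1]$ be measurable. There is a measurable $D\subset B$ with $\int_DZ\,dx=\int_BaZ\,dx$.
\end{theo}

\begin{theo}[Ergodic theorems; see \cite{AK,DM,RR}]\label{T:AK}
Let $h\in L^1(\Sigma)$. Almost surely, $h(\Theta_{x/\ve}\omega)\wto\EE h$ in $L^1$ on bounded sets as $\ve\to0$.

Let $\nu(U,\omega)$ be random variables indexed by boxes, subadditive under finite partitions into boxes, with $\nu(U+y,\omega)=\nu(U,\Theta_y\omega)$ and $0\le\nu(U,\omega)\le\int_Uh(\Theta_y\omega)\,dy$. Then almost surely, for every cube $U$,
\[
\lim_{\ve\to0}\frac{\nu(U/\ve)}{|U/\ve|}=\lim_{k\to\infty}k^{-N}\EE\nu((0,k)^N).
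\]
\end{theo}

The second part is the Akcoglu--Krengel theorem. It is usually stated for cubes with rational vertices. It extends to all cubes because $\nu(U)\le\nu(U')+\int_{U\setminus U'}h(\Theta_y\omega)\,dy$ for $U'\subset U$.

\refstepcounter{section}
\section*{Appendix C}

\begin{proof}[Proof of Theorem~\ref{T:doub}]
Fix $k$ such that $\Psi_1=0$ for $|t|\ge k$, $\Psi_2=0$ for $|s|\ge k$, and all $\alpha_a,\beta_a$ are supported in $(-k,k)$. Then $\Psi_1(t,s)=\Psi_1(t,T_k(s))$ and $\Psi_2(t,s)=\Psi_2(T_k(t),s)$.

\medskip
\textbf{Step 1.} The kernel $\widetilde K_\delta=(\nabla_x+\nabla_y)K_\delta$ is given by the formula for $K_\delta$ with $\nabla\vp$ in place of $\vp$. Integration by parts in $y$ gives
\[
\nabla_x\psi_1^\delta(x,t)=\int\big[\widetilde K_\delta\Psi_1(t,u_2(y))-K_\delta\,w(t,u_2(y))\nabla u_2(y)\big]dy,
\]
and similarly for $\psi_2^\delta$. Test the $i$-th equation \eqref{eq} with $\psi_i^\delta$ and add. The result is
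\begin{equation}\label{id}
\int\partial_t\psi_1^\delta\,d\mu_1+\int\partial_s\psi_2^\delta\,d\mu_2=X_\delta-Y_\delta,
\end{equation}
where
\begin{align*}
X_\delta&=\iint K_\delta\,w\,(\sigma_1\cdot\nabla u_2+\sigma_2\cdot\nabla u_1)\,dx\,dy,\\
Y_\delta&=\iint\big[K_\delta(e_1\partial_t\Psi_1+e_2\partial_s\Psi_2-g_1\Psi_1-g_2\Psi_2)+\widetilde K_\delta\cdot(\sigma_1\Psi_1+\sigma_2\Psi_2)\big]dx\,dy .
\end{align*}
Here the first solution is evaluated at $x$ and the second at $y$, so all integrals converge absolutely. Apart from the kernel, each term of $Y_\delta$ is an integrable function of one variable times a bounded, uniformly continuous function of $(T_k(u_1(x)),T_k(u_2(y)))$. By Lebesgue differentiation and dominated convergence, $Y_\delta$ tends to the corresponding single integral $Y$, with $y=x$ and with $\vp,\nabla\vp$ in place of $K_\delta,\widetilde K_\delta$.

\medskip
\textbf{Step 2.} Choose $L_0$ such that both $\rho_i$ are supported in $B(0,L_0)$. For $z$ in the support of $\vp$ let $B=B(z,L_0\delta)$. On $B$ consider the selections $(\nabla u_i,\sigma_i)\one_{\{|u_i|\le k\}}$ and the weights
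\[
b_1=|B|\,\rho_1^\delta(\cdot-z)\,\alpha_a(u_1),\qquad b_2=|B|\,\rho_2^\delta(\cdot-z)\,\beta_a(u_2).
\]
By Fubini's theorem, $X_\delta=\iint\vp(z)\,\Xi_\delta(a,z)\,dz\,d\pi(a)$, where
\[
\Xi_\delta=\av{b_1\sigma_1}\cdot\av{b_2\nabla u_2}+\av{b_2\sigma_2}\cdot\av{b_1\nabla u_1}.
\]
The weights $b_i$ and the integrals $\int_Bb_ie_i\,dx$ are bounded uniformly in $a,z,\delta$. The field $\alpha_a(u_1)\nabla u_1$ is the gradient of the bounded function $\int_0^{u_1}\alpha_a$. Moving the derivative onto $\rho_1^\delta$ gives $|\av{b_1\nabla u_1}|\le C/\delta$, and the same holds for $u_2$. Lemma~\ref{L:B} therefore yields, for small $\delta$,
\[
\Xi_\delta(a,z)\le C\big(1+\av{e_1\one_{\{|u_1|\le k\}}+e_2\one_{\{|u_2|\le k\}}}\big).
\]
As a function of $z$, the right-hand side converges in $L^1$ on the support of $\vp$. For each $a$ and a.e.\ $z$,
\[
\Xi_\delta\to\alpha_a(u_1)\beta_a(u_2)(\sigma_1\cdot\nabla u_2+\sigma_2\cdot\nabla u_1)=\alpha_a(u_1)\beta_a(u_2)(e_1+e_2-Q).
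\]
Fatou's lemma, applied to the majorant minus $\Xi_\delta$, gives
\[
\limsup_{\delta\to0}X_\delta\le X:=\int_U\vp\,w\,(e_1+e_2-Q)\,dx .
\]
Since $I(\vp,\Psi)=Y-X$, the claim follows from \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:comp}]
\textbf{Step 1.} By (A2), for every measurable $D\subset U$,
\[
R\int_{D\cap\{|u_n|\le k\}}(|\nabla u_n|+|\sigma_n|)\,dx\le C_k+\int_Dh_R^n\,dx .
\]
So the truncated fields are uniformly integrable. By the Rellich theorem and tightness, a subsequence of $u_n$ converges a.e.\ to a finite function $u$, and $T_k(u_n)\wto T_k(u)$ in $W^{1,1}(U)$. We may also assume that $g_n\wto g$, that $\cE_n\to\cE$ vaguely, and that $\theta_l(u_n)\sigma_n$ converges weakly in $L^1$ for each $l\in\N$. By Lemma~\ref{L:prod} these last limits are consistent on the sets $\{|u|<l\}$. They define $\sigma$, and \eqref{conv} holds. The same lemma lets us pass to the limit in \eqref{eq}:
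\begin{equation}\label{limeq}
\int_U\sigma\cdot(\nabla_x\psi)(x,u)\,dx+\int\partial_t\psi\,d\cE=\int_Ug\,\psi(x,u)\,dx .
\end{equation}

\textbf{Step 2.} Write $\cE=\bar e\,m_u+\mu$ with $\mu\perp m_u$, and regard $\bar e\ge0$ as a function of $x$. We show that $\bar e=\sigma\cdot\nabla u$, which turns \eqref{limeq} into \eqref{eq}. Almost every $x_0\in U$ has the following three properties.
\begin{itemize}
\item The function $u$ is approximately differentiable at $x_0$, with gradient $\xi=\nabla u(x_0)$.
\item The point $x_0$ is a Lebesgue point of $g$ and of $(\sigma,\bar e)\one_{\{|u|\le k\}}$ for all $k\in\N$.
\item The balls of radius $r$ in $\R^{N+1}$ centred at $(x_0,u(x_0))$ have $\mu$-measure $o(r^N)$.
\end{itemize}
The last one follows from the Besicovitch differentiation theorem, since these balls have $m_u$-measure $O(r^N)$. Take $\vp\in C_c^\infty(\rn)$ with integral $1$, and $\beta\in C_c^\infty(\R)$ with $\beta(0)=0$ and $\beta'(0)=1$. Test \eqref{limeq} with
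\[
\psi(x,t)=r\,\vp\Big(\frac{x-x_0}r\Big)\,\beta\Big(\frac{t-u(x_0)-\xi\cdot(x-x_0)}r\Big).
\]
Its gradient is bounded uniformly in $r$, and its support lies within distance $Cr$ of $(x_0,u(x_0))$. At $x=x_0+rz$ and $t=u(x)$, the argument of $\beta$ tends to $0$ locally in measure with respect to $z$. Dividing by $r^N$ and letting $r\to0$ gives $\bar e(x_0)-\sigma(x_0)\cdot\xi=0$.

\medskip
\textbf{Step 3.} Let $q_n$ be as in the statement and $0\le\chi\in C_c(U\times\R)$. Then $\int_D\chi(x,u_n)q_n\,dx\le\int\chi\,d\cE_n$. In the limit, $\one_Dq\,m_u\le\cE$. Comparing the parts absolutely continuous with respect to $m_u$ gives $q\le\bar e$ a.e.\ in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dc}]
Extend $q_n$ and $q$ by zero, so that $q_n\le Q_n$ in $U$. Fix $l\in\N$ and define measures $\mathcal G_n$ on $U$ by
\[
\int\vp\,d\mathcal G_n=\sum_{i=1,2}\Big(\int_U\vp\,|g_{i,n}|\,dx+\int\vp(x)\,|\theta_l'(t)|\,d\cE_{i,n}\Big).
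\]
Their masses are bounded, so a subsequence converges vaguely to a finite measure $\mathcal G$. Let $S\in\cS$, $F=(S(t-s),-S(t-s))$ and $0\le\vp\in C_c^\infty(U)$. Apply Theorem~\ref{T:doub} to the $n$-th solutions and the couple $F^l$. Use \eqref{cut}, replace $Q_n$ by $q_n$, and let $n\to\infty$ by Lemma~\ref{L:prod}. This gives
\begin{equation}\label{kato}
\int_U\vp\,\theta_l(u_1)\theta_l(u_2)S'(u_1-u_2)\,q\,dx+\int_U\nabla\vp\cdot(\sigma_1F_1^l+\sigma_2F_2^l)\,dx\le\|S\|_\infty\int\vp\,d\mathcal G .
\end{equation}

Let $x_0$ be a point where $|u_1|,|u_2|<l$ and both functions are approximately differentiable. Suppose also that $x_0$ is a Lebesgue point of $q$ and of $\sigma_i\one_{\{|u_i|\le2l\}}$, and that $\mathcal G(B(x_0,r))=O(r^N)$. Almost every point of $\{|u_1|,|u_2|<l\}$ qualifies. Put $c=u_1(x_0)-u_2(x_0)$ and $\xi=\nabla u_1(x_0)-\nabla u_2(x_0)$. Fix $S_0\in\cS$ with $S_0'(0)>0$, and $0\le\vp_0\in C_c^\infty(\rn)$ with $\vp_0(0)>0$. In \eqref{kato} take
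\[
S(a)=r\,S_0\Big(\frac{a-c}r\Big),\qquad\vp(x)=\vp_0\Big(\frac{x-x_0}r\Big).
\]
The right-hand side is $O(r^{N+1})$. On the left, $|F_i^l|\le Cr$, and $F^l(u_1,u_2)=F(u_1,u_2)$ on a set of density one at $x_0$. Divide by $r^N$ and let $r\to0$:
\[
q(x_0)\int\vp_0(z)S_0'(\xi\cdot z)\,dz+(\sigma_1-\sigma_2)(x_0)\cdot\int\nabla\vp_0(z)\,S_0(\xi\cdot z)\,dz\le0 .
\]
After integration by parts this reads $(q(x_0)-Q(x_0))\int\vp_0(z)S_0'(\xi\cdot z)\,dz\le0$. The integral is positive and $l$ is arbitrary, so $q\le Q$ a.e.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABD} D.~Adamadze, A.~Kh.~Balci, L.~Diening, Variable exponent regularity via Muckenhoupt condition, arXiv:2608.12095.

\bibitem{ADKO} D.~Adamadze, L.~Diening, T.~Kopaliani, J.~Ok, Double phase meets Muckenhoupt, arXiv:2601.20736.

\bibitem{AK} M.~A.~Akcoglu, U.~Krengel, Ergodic theorems for superadditive processes, \emph{J. Reine Angew. Math.} 323 (1981), 53--67.

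\bibitem{AKM} S.~Armstrong, T.~Kuusi, J.-C.~Mourrat, \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, 2019.

\bibitem{AM} S.~Armstrong, J.-C.~Mourrat, Lipschitz regularity for elliptic equations with random coefficients, \emph{Arch. Ration. Mech. Anal.} 219 (2016), 255--348.

\bibitem{B6} Ph.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre, J.~L.~V\'azquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1995), 241--273.

\bibitem{BGDM} L.~Boccardo, D.~Giachetti, J.~I.~Diaz, F.~Murat, Existence and regularity of renormalized solutions for some elliptic problems involving derivatives of nonlinear terms, \emph{J. Differential Equations} 106 (1993), 215--237.

\bibitem{BC} M.~Borowski, I.~Chlebicka, Modular density of smooth functions in inhomogeneous and fully anisotropic Musielak--Orlicz--Sobolev spaces, \emph{J. Funct. Anal.} 283 (2022), 109716.

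\bibitem{BB} H.~Brezis, F.~Browder, A property of Sobolev spaces, \emph{Comm. Partial Differential Equations} 4 (1979), 1077--1083.

\bibitem{BCD} M.~Briane, J.~Casado-D\'iaz, A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian, arXiv:1501.02152.

\bibitem{BGKS1} M.~Bul\'i\v cek, P.~Gwiazda, M.~Kalousek, A.~\'Swierczewska-Gwiazda, Homogenization of nonlinear elliptic systems in nonreflexive Musielak--Orlicz spaces, arXiv:1703.08355.

\bibitem{BGKS2} M.~Bul\'i\v cek, P.~Gwiazda, M.~Kalousek, A.~\'Swierczewska-Gwiazda, Existence and homogenization of nonlinear elliptic systems in nonreflexive spaces, arXiv:1801.07590.

\bibitem{Ca} J.~Carrillo, Entropy solutions for nonlinear degenerate problems, \emph{Arch. Ration. Mech. Anal.} 147 (1999), 269--361.

\bibitem{CW} J.~Carrillo, P.~Wittbold, Uniqueness of renormalized solutions of degenerate elliptic-parabolic problems, \emph{J. Differential Equations} 156 (1999), 93--121.

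\bibitem{CDD} V.~Chiad\`o Piat, G.~Dal Maso, A.~Defranceschi, $G$-convergence of monotone operators, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 123--160.

\bibitem{book} I.~Chlebicka, P.~Gwiazda, A.~\'Swierczewska-Gwiazda, A.~Wr\'oblewska-Kami\'nska, \emph{Partial Differential Equations in Anisotropic Musielak--Orlicz Spaces}, Springer, 2021.

\bibitem{DM} G.~Dal Maso, L.~Modica, Nonlinear stochastic homogenization and ergodic theory, \emph{J. Reine Angew. Math.} 368 (1986), 28--42.

\bibitem{DGK} A.~Denkowska, P.~Gwiazda, P.~Kalita, On renormalized solutions to elliptic inclusions with nonstandard growth, arXiv:1912.12729.

\bibitem{Fi} S.~Fitzpatrick, Representing monotone operators by convex functions, \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 20 (1988), 59--65.

\bibitem{FMT} G.~Francfort, F.~Murat, L.~Tartar, Homogenization of monotone operators in divergence form with $x$-dependent multivalued graphs, \emph{Ann. Mat. Pura Appl.} 188 (2009), 631--652.

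\bibitem{Go} J.-P.~Gossez, Nonlinear elliptic boundary value problems for equations with rapidly (or slowly) increasing coefficients, \emph{Trans. Amer. Math. Soc.} 190 (1974), 163--205.

\bibitem{GSZ} P.~Gwiazda, I.~Skrzypczak, A.~Zatorska-Goldstein, Existence of renormalized solutions to elliptic equation in Musielak--Orlicz space, \emph{J. Differential Equations} 264 (2018), 341--377.

\bibitem{GWWZ} P.~Gwiazda, P.~Wittbold, A.~Wr\'oblewska, A.~Zimmermann, Renormalized solutions of nonlinear elliptic problems in generalized Orlicz spaces, \emph{J. Differential Equations} 253 (2012), 635--666.

\bibitem{Kr} S.~N.~Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR-Sb.} 10 (1970), 217--243.

\bibitem{Lau} A.~Lau, Stochastic homogenization of coarse-grained elliptic equations, arXiv:2512.18469.

\bibitem{LPT} P.-L.~Lions, B.~Perthame, E.~Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, \emph{J. Amer. Math. Soc.} 7 (1994), 169--191.

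\bibitem{Mi} G.~J.~Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{MT} F.~Murat, L.~Tartar, $H$-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

\bibitem{PC} S.~Pastukhova, V.~Chiad\`o Piat, Homogenization of multivalued monotone operators with variable growth exponent, \emph{Netw. Heterog. Media} 15 (2020), 281--305.

\bibitem{Qi} L.~Qi, Uniqueness of the maximal extension of a monotone operator, \emph{Nonlinear Anal.} 7 (1983), 325--332.

\bibitem{RR} M.~Ruf, T.~Ruf, Stochastic homogenization of degenerate integral functionals and their Euler--Lagrange equations, arXiv:2109.13013.

\bibitem{RS} M.~Ruf, M.~Sch\"affner, New homogenization results for convex integral functionals and their Euler--Lagrange equations, arXiv:2303.15337.

\bibitem{Zh95} V.~V.~Zhikov, On Lavrentiev's phenomenon, \emph{Russian J. Math. Phys.} 3 (1995), 249--269.

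\bibitem{Zh04} V.~V.~Zhikov, Remarks on the uniqueness of a solution of the Dirichlet problem for second-order elliptic equations with lower-order terms, \emph{Funct. Anal. Appl.} 38 (2004), 173--183.

\bibitem{ZP} V.~V.~Zhikov, S.~E.~Pastukhova, Homogenization of monotone operators under conditions of coercitivity and growth of variable order, \emph{Mat. Zametki} 90 (2011), 53--69.

\end{thebibliography}
\end{document}
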